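\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\order}[1]{{\cal O}\left(#1\right)}

\begin{document}

\title{Soft radiation and the maximal sensitivity of the boosted Higgs channel at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much soft radiation can add to the mass-drop selection of $WH$ and $ZH$ events with $H\to b\bar b$, against the background in which the $b\bar b$ pair comes from a gluon. We work to all orders in the single-logarithmic, large-$N_c$ approximation, with $T=(\alpha_sN_c/\pi)\ln(Q/Q_0)$, and give the optimal tagger for any number of gluons and any boost. At large $X=p_{Tb}p_{T\bar b}/m_{b\bar b}^2$ the greatest possible gain in $S/\sqrt B$ is $X^{T/2}F(T)$, where $F(T)\le e^{3T^2/2}$ for $T\le1$. The smallest possible misclassification probability falls as $X^{-T/(1+T)}$. A cut on the largest angular gap in the event reaches this exponent, whereas a veto on a fixed annulus cannot do better than $X^{-T/(1+2T)}$. The results are analytic, and no simulation is used.
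\end{abstract}

\maketitle

\section{INTRODUCTION}

Measuring Higgs-boson production at high transverse momentum is now one of the main goals of the Large Hadron Collider (LHC), and the decay to $b\bar b$ offers the largest rate. Butterworth, Davison, Rubin and Salam~\cite{BDRS} showed that this decay becomes accessible in $VH$ production ($V=W,Z$) if a fat jet is decomposed with a mass-drop condition and then filtered. They estimated $4.5\,\sigma$ for 30~fb$^{-1}$ and $m_H=115$~GeV. The decay has since been observed~\cite{obs}, and boosted analyses now rely on neural networks~\cite{boosted}. How far any such tagger can go is being studied numerically with generative models~\cite{limit}.

Once two $b$ tags and the mass have been required, $H\to b\bar b$ differs from $g\to b\bar b$ mainly through colour. This is exploited by pull~\cite{pull}, by observables that veto large-angle radiation~\cite{veto} and by Lund-plane networks~\cite{lund}. The closest work to ours is the jet colour ring~\cite{ring}, which is optimal for one soft gluon, and Larkoski's next-to-leading-order study of the likelihood ratio~\cite{NLO}, which also notes that the separation becomes perfect at infinite boost. Sums over emission histories underlie shower deconstruction~\cite{SD}. A resummed likelihood ratio is known for quark--gluon tagging~\cite{DST}, with large-angle radiation omitted and emissions at commensurate angles treated in pairs.

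In this contribution we treat any number of soft gluons at arbitrary angles, including the radiation from the beams and the non-global logarithms. It is a familiar Sudakov effect that a veto suppresses a colour octet by a power of the boost. What is new, to our knowledge, is the converse: limits that hold for every tagger, together with taggers that reach them. These statements concern a specified limit of QCD and one background. We do not obtain a detector-level significance to replace that of Ref.~\cite{BDRS}.

\section{KINEMATIC SELECTION}

We start from events that pass the selection of Ref.~\cite{BDRS}, and compare $q\bar q\to VH$ with $q\bar q\to Vg^*(\to b\bar b)$ at the same hard momenta. Soft gluons do not change those momenta, so any gain found below multiplies that of the mass-drop selection.

Measure rapidity $y$ and azimuth $\phi$ from the midpoint of the two $b$ subjets, and label each direction by
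\begin{equation}
z=\tanh\frac{y+i\phi}{2}.
\end{equation}
This is a stereographic coordinate. The beams are at $\pm1$ and the subjets at $\pm h$, with $h=\tanh[(\Delta y+i\Delta\phi)/4]$. At large $N_c$ the signal has the colour dipoles $(h,-h)$ and $(1,-1)$. The background has $(h,\mp1)$ and $(\pm1,-h)$, the two choices being equally likely when the $b$ charges are not measured. With $s_{ij}=|z_i-z_j|^2$, the product of the two background $s_{ij}$ divided by the product of the two signal ones is $X_\pm=|1\pm h|^4/(16|h|^2)$. Our measure of the boost is
\begin{equation}
X=\sqrt{X_+X_-}=\frac{|1-h^2|^2}{16|h|^2}=\frac{p_{Tb}\,p_{T\bar b}}{m_{b\bar b}^2}\simeq\frac1{R_{b\bar b}^2}.
\end{equation}

Gluons are observed between a hard scale $Q$ and a threshold $Q_0$. A gluon of transverse momentum $k_t$ is assigned the time $t=\int_{k_t}^Q(dk/k)\,\alpha_sN_c/\pi$, which runs from 0 to $T$. For example, $\alpha_s=0.2$, $Q=30$~GeV and $Q_0=2$~GeV give $T\simeq0.5$. For $\alpha_s\to0$ at fixed $T$, and at large $N_c$, the radiation is given by the standard dipole cascade~\cite{BCM,DS,BMS}. In stereographic coordinates~\cite{Hatta}, each dipole $(i,j)$ independently emits a gluon at $z$, and is replaced by $(i,z)$ and $(z,j)$, with probability
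\begin{equation}
dt\,\frac{d^2z}{2\pi}\,w_{ij}(z)=dt\,\frac{d\eta\,d\psi}{2\pi},\qquad
w_{ij}(z)=\frac{s_{ij}}{|z-z_i|^2|z-z_j|^2},\qquad
e^{\eta+i\psi}=\frac{z-z_i}{z-z_j}.
\label{eq:cascade}
\end{equation}
Each initial dipole thus grows into a chain. We regulate the collinear divergence by $|\eta|<\frac12\ln(s_{ij}/\delta^2)$, so that a dipole radiates at the total rate $\ln(s_{ij}/\delta^2)$, and take $\delta\to0$. Equation~(\ref{eq:cascade}) is our only dynamical assumption. The limit $X\to\infty$ is taken last, at fixed $T>0$. We write $c$ and $C$ for positive constants that do not depend on $X$.

\section{HIGGS IDENTIFICATION}

A \emph{history} lists the gluons together with the dipole that emitted each one. A tagger is a weight $0\le f\le1$ that may depend on all the momenta, but not on the rest of the history. Its efficiencies are $\eps_S=\av f_S$ and $\eps_B=\av f_B$, and it multiplies $S/\sqrt B$ by
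\begin{equation}
G=\av f_S\Big/\sqrt{\av{f^2}_B}\,,
\end{equation}
which is $\eps_S/\sqrt{\eps_B}$ for a cut. Let $L$ be the background-to-signal likelihood ratio. A cut on $L$ minimises $\eps_B$ at given $\eps_S$~\cite{NP}. By the Cauchy--Schwarz inequality the best weight is proportional to $1/L$, and gives $G^2=\av{1/L}_S$.

To find $L$, take $n$ gluons, with all partons more than $2\delta$ apart so that every history is allowed. The emission of gluon $k$ from $(i,j)$ raises the total rate by $-\ln[\delta^2w_{ij}(z_k)]$ for the remaining time $\tau_k=T-t_k$. Including virtual corrections, the density of a history is therefore
\begin{equation}
\prod_{\text{initial dipoles}}\Big(\frac{\delta^2}{s}\Big)^{T}\;\prod_{k=1}^n\frac{\delta^{2\tau_k}}{2\pi}\,w_{i_kj_k}(z_k)^{1+\tau_k}.
\end{equation}
The powers of $\delta$ are common to all histories, and one arrives at the following procedure.
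\begin{enumerate}
\item For a dipole $(i,j)$ and a set of gluons $U$ whose hardest member is $k$, compute
\begin{equation}
Z_{ij}(U)=w_{ij}(z_k)^{1+\tau_k}\sum_{U_1\sqcup U_2=U\setminus k}Z_{ik}(U_1)\,Z_{kj}(U_2),\qquad Z_{ij}(\emptyset)=1.
\end{equation}
\item For each of the three colour flows, multiply the $Z$'s of its two initial dipoles and sum over all ways of sharing the gluons between them. Call the results $Z_S$, $Z_+$ and $Z_-$.
\item Cut on, or weight by the inverse of,
\begin{equation}
L=\frac{X_+^{-T}Z_++X_-^{-T}Z_-}{2Z_S}.
\label{eq:L}
\end{equation}
\end{enumerate}
This takes $\order{n^23^n}$ operations and holds at any boost. For one gluon near a highly boosted pair it gives $L=X^{-T}O_{1+\tau}$, where
\begin{equation}
O_\gamma=\rho_1^\gamma+\rho_2^\gamma=\frac{2\cosh\gamma\eta}{(2\cosh\eta-2\cos\psi)^\gamma},\qquad
\rho_1=\frac{|z-z_i|^2}{s_{ij}},\quad \rho_2=\frac{|z-z_j|^2}{s_{ij}},
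\label{eq:O}
\end{equation}
and $(i,j)$ is the $b\bar b$ dipole. The colour ring of Ref.~\cite{ring} is $O_1$.

We shall also use a much simpler \emph{floating-gap} tagger. It adapts to a boosted decay the rapidity-gap signature of colour-singlet exchange, and the practice of recording the largest gap in each event~\cite{gaps}.
\begin{enumerate}
\item List the values of $|z_k|$ that lie between $|h|$ and 1, add these two end points, and sort the list.
\item Let $\Gamma$ be the square of the largest ratio of consecutive entries.
\item Accept the event if $\Gamma\ge\Gamma_\cut$.
\end{enumerate}
At small angles $|z|\simeq\Delta R/2$. The tagger therefore asks for an empty annulus around the Higgs candidate, without prescribing where it should lie.

\section{SIGNAL AND BACKGROUND RADIATION}

Three properties of the cascade are needed to evaluate these taggers.

\emph{Moments of a single chain.} Consider the cascade of one dipole, and choose a bounded function $\gamma(t)\ge\frac12$. Give the initial dipole weight 1. At each splitting, give the daughters $\rho_1^{\gamma(t)}$ and $\rho_2^{\gamma(t)}$ times the weight of their parent. Let $\Lambda_\gamma$ be the sum of the final weights. Then, for $p\le0$ or $p\ge1$,
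\begin{equation}
\av{\Lambda_\gamma^{\,p}}\le\exp\int_0^Tdt\int\frac{d\eta\,d\psi}{2\pi}\left(O_{\gamma(t)}^{\,p}-1\right).
\label{eq:moments}
\end{equation}
To see this we borrow the spine construction from the theory of branching processes~\cite{LPP}. Select a line of descent at random, taking daughter $a$ with probability $\rho_a^\gamma/O_\gamma$ at each splitting. The shorter daughter is taken at the finite rate $(\ln2)/\gamma$, so this remains well defined for $\delta\to0$. The probability of ending on a given final dipole is its weight divided by the product $\Pi$ of the $O_\gamma$ along its line. Hence $\Lambda_\gamma$ is the mean of $\Pi$ at fixed history, and Jensen's inequality gives $\av{\Lambda_\gamma^p}\le\av{\Pi^p}$. Every dipole has the same emission law in its own variables $(\eta,\psi)$, so the splittings along the line form a Poisson process. It follows that $\av{\Pi^p}$ is the right-hand side of Eq.~(\ref{eq:moments}).

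We need two cases. For $\gamma(t)=1+T-t$ we write simply $\Lambda$. For $\gamma=\frac12$ we write $\ell$, which is the length of the chain in units of its initial length. Now $O_{1/2}-1=\order{e^{-|\eta|}}$ at large $|\eta|$, and $O_{1/2}\simeq2(\eta^2+\psi^2)^{-1/2}$ near the origin. Thus
\begin{equation}
\av{\ell^{\,p}}<\infty\qquad\text{for }1\le p<2.
\label{eq:length}
\end{equation}
The signal consists of two independent copies of the cascade of the dipole $(1,-1)$: the Higgs chain in the coordinate $z/h$, and the beam chain in the coordinate $1/z$. Primes will refer to the beam chain, with lengths measured in $1/z$. By the triangle inequality, the Higgs chain lies in $|z|\le|h|\ell$ and the beam chain in $|z|\ge1/\ell'$.

\emph{Empty annuli in the background.} Fix an annulus $r_1<|z|<r_2$ with $|h|\le r_1<r_2\le1$, and put $q=r_1/r_2$. Call a history \emph{separated} if the annulus is empty and is straddled by the smallest possible number of dipoles. That number is zero for the signal, and one in each chain for the background. We claim that
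\begin{equation}
P_B(\text{empty})\le q^{2T},\qquad P_B(\text{empty, not separated})\le Cq^{2T+1}.
\label{eq:empty}
\end{equation}

Each background chain starts as a straddling dipole. As long as it does not emit into the annulus, exactly one of its daughters straddles, and we follow that one. Write $w_{ij}=|(z-z_i)^{-1}-(z-z_j)^{-1}|^2$. In the annulus, the Laurent series of the function inside the modulus contains the term $\pm1/z$. By Parseval's identity the azimuthal average of $w_{ij}$ is then at least $1/|z|^2$. Each of the two lines therefore emits into the annulus at a rate of at least $\ln(1/q)$, which proves the first bound.

The same argument shows more. Any set of empty-annulus histories has at most $q^{2T}$ times the probability that it would have if the two lines were forbidden to emit into the annulus. Consider that modified cascade, with $q\le\frac12$ (otherwise the second bound follows from the first). A line with inner end $z_i$ sheds inner dipoles of length $|z-z_i|$ with density $w_{ij}\le C/|z-z_i|^2$. The mean total length shed in $|z|\le r_1$ is thus at most $Cr_1$. By Eq.~(\ref{eq:length}) with $p=1$, the cascade of a shed dipole of length $l$ crosses the annulus with probability at most $Cl/r_2$. The total crossing probability is at most $Cq$. The map $z\to1/z$ gives the same for the outer dipoles, which proves the second bound.

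\emph{Relation between signal and background.} Take a separated signal history. Mark one final dipole $(i,j)$ in the Higgs chain and one, $(k,l)$, in the beam chain. Reconnect them as $(i,l)$ and $(k,j)$, keeping all momenta. A history is fixed by the momenta and the final colour ordering, since each gluon was emitted by its nearest harder neighbours along the chain. We therefore obtain a separated background history. Each such history of a given colour flow arises exactly once, and reading the beam chain backwards gives the other flow.

At any time $t$ the two histories have the same dipoles, except for the ancestors of the marked ones. Let $Y_t=s_{il}s_{kj}/(s_{ij}s_{kl})$, evaluated for those ancestors. The product of the factors $w$ in a history telescopes to $\prod_{\rm initial}s/\prod_{\rm final}s$, and the total emission rates of the two histories differ by $\ln Y_t$. The ratio of their probabilities is then
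\begin{equation}
\frac{dP_B}{dP_S}=\frac{Y_0}{Y_T}\exp\Big(-\int_0^Tdt\,\ln Y_t\Big).
\label{eq:ratio}
\end{equation}
The collinear poles cancel in $w_{il}+w_{kj}-w_{ij}-w_{kl}$, which is absolutely integrable, so Eq.~(\ref{eq:ratio}) holds for $\delta\to0$. Next,
\begin{equation}
Y_t=\frac{|1-z_i/z_l|^2\,|1-z_j/z_k|^2}{|z_i-z_j|^2\,|1/z_k-1/z_l|^2}=\frac{X}{\sigma_t\sigma'_t}\,[1+\order q],
\end{equation}
uniformly over separated histories. Here $\sigma_t$ and $\sigma'_t$ are the products of the ratios $\rho$ along the two marked lines up to time $t$. The combination $\sigma_T\exp\int_0^Tdt\ln\sigma_t=\prod\rho^{1+T-t}$ is precisely the weight of the marked dipole in $\Lambda$. Summing over the marks gives, for every tagger,
\begin{equation}
\av{f;\sep}_B=X^{-T}\,[1+\order q]\,\av{f\Lambda\Lambda';\sep}_S ,
\label{eq:key}
\end{equation}
where ``$;\sep$'' means that only separated histories contribute. The Higgs and beam chains enter symmetrically. At high boost, the radiation around the beams is thus as informative as the radiation around the $b\bar b$ pair.

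\section{RESULTS}

\emph{Maximal significance.} Let $\bar\Lambda$ be the mean of $\Lambda$ over the histories of one chain at given gluon momenta. Define
\begin{equation}
W=\bar\Lambda\bar\Lambda',\qquad F(T)=\av{1/\bar\Lambda},\qquad
\Phi_T(\eps)=\min_{0\le f\le1,\ \av f_S=\eps}\av{fW}_S .
\end{equation}
Neither $F$ nor $\Phi_T$ depends on the boost. As $X\to\infty$ at fixed $0<\eps_S<1$,
\begin{equation}
\min_f\eps_B=X^{-T}\,[\Phi_T(\eps_S)+o(1)],\qquad G\le X^{T/2}\,[F(T)+o(1)].
\label{eq:main}
\end{equation}
The inequality holds for every tagger, and $F(T)$ cannot be replaced by a smaller constant valid for all $\eps_S$.

To derive this, choose $r_1=M|h|$ and $r_2=1/M$. Let $X\to\infty$, so that $q\to0$, and then let $M\to\infty$. The probability that a signal history is separated does not depend on $X$, and it tends to 1 as $M$ grows by Eq.~(\ref{eq:length}). In separated histories the momenta determine which chain each gluon belongs to. So $W$ is an observable, and it can replace $\Lambda\Lambda'$ in Eq.~(\ref{eq:key}). Setting $f=1$ there and using Eq.~(\ref{eq:empty}) shows that $\av{W;\sep}_S$ is finite. Hence $W$ is finite with probability 1, and $\Phi_T$ is finite and continuous for $\eps<1$.

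Discarding the non-separated background gives $X^T\eps_B\ge[1-o(1)]\av{fW;\sep}_S$, which is the lower bound on $\eps_B$. The same step for $f^2$, together with
\[
\av{f;\sep}_S^2\le\av{f^2W;\sep}_S\av{1/W}_S=\av{f^2W;\sep}_S\,F^2 ,
\]
gives the bound on $G$.

Conversely, let $f$ vanish unless the annulus is empty. By Eq.~(\ref{eq:empty}) the discarded background is then $o(X^{-T})$, so an upper cut on $W$ attains $\Phi_T$. For the weight $f=\min(1,W_0/W)$ one has $f^2W\le W_0f$, and therefore
\[
X^{-T}G^2\ge\av{\min(1/W_0,1/W);\sep}_S-o(1).
\]
The right-hand side tends to $F^2$ for $M\to\infty$ and $W_0\to0$. This completes the derivation.

\emph{Size of the constant.} Jensen's inequality and Eq.~(\ref{eq:moments}) with $p=-1$ give
\begin{equation}
0<F(T)\le\av{1/\Lambda}\le\exp\int_0^Td\tau\,\kappa(\tau),\qquad
\kappa(\tau)=\int\frac{d\eta\,d\psi}{2\pi}\Big(\frac1{O_{1+\tau}}-1\Big).
\label{eq:F}
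\end{equation}
Put $\gamma=1+\tau$ and $u=e^{-2|\eta|}$. The average of $|1-\sqrt u\,e^{i\psi}|^{2\gamma}$ over $\psi$ is $\sum_{n\ge0}\binom\gamma n^2u^n$, so that
\begin{equation}
\kappa(\tau)=\int_0^1\frac{du}{u\,(1+u^\gamma)}\Big[\sum_{n\ge1}\binom\gamma n^2u^n-u^\gamma\Big].
\end{equation}
In particular $\kappa(0)=0$ and $\kappa(1)=\pi$. For $0\le\tau\le1$ we bound the terms separately.

The $n=1$ term is $\gamma^2\int_0^1du/(1+u^\gamma)$. This integral is concave in $\gamma$, and lies below its tangent $\ln2+(\pi^2/12-\ln2)\tau$. Since $\sum_{n\ge2}|\binom\gamma n|=\tau$, the terms with $n\ge2$ add at most $\tau^2\int_0^1u\,du/(1+u^2)=\frac12\tau^2\ln2$. The last term is $-(\ln2)/\gamma\le-(1-\tau+\tau^2/2)\ln2$. Altogether $\kappa\le2.209\,\tau+0.952\,\tau^2+0.130\,\tau^3$, and
\begin{equation}
\ln F(T)\le1.105\,T^2+0.318\,T^3+0.033\,T^4<\tfrac32T^2\qquad(0<T\le1).
\end{equation}
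For $T=\frac12$, no use of the soft radiation can raise the significance at high boost by more than $1.38\,X^{1/4}$. The one-gluon term in the expansion of $F$ is $\kappa(0)T=0$, so the bound (\ref{eq:F}) is exact to first order in $T$.

\emph{Minimal misclassification.} Now allow a signal loss of only $1-\eps_S\le X^{-\xi}$, with $0<\xi<1$. Then
\begin{equation}
\min_f\eps_B=X^{-T(1-\xi)+o(1)},
\label{eq:exp}
\end{equation}
and the floating-gap tagger attains this. In contrast, a veto on any annulus with $r_2\ge2r_1$, chosen from the hard momenta alone, has
\begin{equation}
\eps_B\ge X^{-T(1-2\xi)+o(1)},
\label{eq:fixed}
\end{equation}
and it cannot meet the requirement at all for $\xi>\frac12$.

We begin with the floating gap. An empty interval of length $\ln\Gamma_\cut$ in $\ln|z|^2$ contains one of length $\ln\Gamma_\cut-1$ that starts on a grid of unit spacing. We apply Eq.~(\ref{eq:empty}) at each grid point. For the signal we use $\Gamma\ge(|h|\ell\ell')^{-2}$ and Markov's inequality. At any boost, and for $1\le p<2$, this gives
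\begin{equation}
\eps_B\le\big(1-\ln|h|^2\big)\Big(\frac e{\Gamma_\cut}\Big)^T,\qquad
1-\eps_S\le\av{\ell^{\,p}}^2\big(|h|^2\Gamma_\cut\big)^{p/2}.
\label{eq:gap}
\end{equation}
Take $\Gamma_\cut=X^{1-\xi-\nu}$ with $\nu>0$ small, and $p$ so close to 2 that $(\xi+\nu)p/2>\xi$. The signal requirement is met at large $X$, and $\nu\to0$ gives the upper bound in Eq.~(\ref{eq:exp}).

The lower bound comes from signal events with an early gluon at a large angle. Fix $0<\nu<\min(\xi,T)$ and put $D=X^{\xi-\nu}$. In the Higgs chain, follow the line that always takes the longer daughter. Its splittings again form a Poisson process. Let $E$ be the event that exactly one of them has $t<\nu$ and $D<\max(\rho_1,\rho_2)<2D$. From Eq.~(\ref{eq:cascade}), $P_S(E)\simeq\nu/(4D)$.

Up to a probability $\order{1/D}$, a history conditioned on $E$ is an ordinary history with this one splitting inserted. The insertion magnifies the later descendants of the line by at most $\sqrt{2D}$, and sheds one extra dipole no longer than the one followed. It also multiplies the line's term in $\Lambda$ by at least $D^{1+T-\nu}$. That term is positive, because $\ln\max(\rho_1,\rho_2)$ is absolutely integrable over $\eta$ and $\psi$. There is consequently a set of signal histories, of probability at least $c/D$, on which
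\begin{equation}
\ell\le C\sqrt D,\qquad \ell'\le C,\qquad \Lambda\Lambda'\ge c\,D^{1+T-\nu}.
\end{equation}
These histories are separated for $r_1=C\sqrt D|h|$ and $r_2=1/C$, and $q\to0$ because $\xi<1$. Since $X^{-\xi}\ll1/D$, the tagger must accept nearly all of them. Equation~(\ref{eq:key}) then gives $\eps_B\ge cX^{-T}D^{T-\nu}$, and $\nu\to0$ establishes Eq.~(\ref{eq:exp}).

For a fixed annulus, direct emission from the Higgs dipole into $r_1<|z|<2r_1$ already costs a fraction at least $c|h|^2/r_1^2$ of the signal. Emission from the beam dipole likewise costs at least $c\,r_2^2$. One therefore needs $r_1^2\ge c|h|^2X^\xi$ and $r_2^2\le CX^{-\xi}$, which is impossible for $\xi>\frac12$. For $\xi\le\frac12$, impose $E$ on both chains. With probability at least $c/D^2$ one has $\ell,\ell'\le C\sqrt D$ and $\Lambda\Lambda'\ge cD^{2(1+T-\nu)}$. Such histories pass the veto, and they are separated by an annulus with $q=C^2D|h|\to0$. Equation~(\ref{eq:key}) gives $\eps_B\ge cX^{-T}D^{2(T-\nu)}$, which yields Eq.~(\ref{eq:fixed}).

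Balancing the two kinds of error, we find
\begin{equation}
\min_f\,(1-\eps_S+\eps_B)=X^{-T/(1+T)+o(1)},
\label{eq:err}
\end{equation}
against at least $X^{-T/(1+2T)+o(1)}$ for a fixed annulus. For $T=\frac12$ the exponents are $\frac13$ and $\frac14$. Equation~(\ref{eq:err}) gives the rate at which the perfect separation noted in Ref.~\cite{NLO} is approached.

Equations~(\ref{eq:exp}) and (\ref{eq:err}) survive the addition of an independent underlying event, of fixed mean density in $y$ and $\phi$ above $Q_0$. Independent noise cannot help any tagger, so the lower bound stands. Extra particles only shrink gaps, so the bound on $\eps_B$ in Eq.~(\ref{eq:gap}) also stands. Finally, such a particle falls in $|z|<r\ll1$ with probability $\order{r^2}$. In the signal bound, $\ell'$ is then replaced by a variable that still obeys Eq.~(\ref{eq:length}).

\emph{Moderate boost.} The threshold used in Ref.~\cite{BDRS} corresponds to $X\simeq1$. Equation~(\ref{eq:L}) is still optimal there, but the asymptotic formulae do not apply. We can instead expand in $T$:
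\begin{equation}
G^2=1+\chi T+\dots,\qquad \chi=\int\frac{d^2z}{2\pi}\frac{(w_S-w_B)^2}{w_B},
\end{equation}
where $w_S$ and $w_B$ are the sums of $w_{ij}$ over the initial dipoles, averaged over colour flows. Take $\Delta y=0$, and write $k=|h|^2$ and $s=|z|^2$, so that $4X=(1+k)^2/(4k)$. The ratio $w_B/w_S=(s+k)(s+1)/[2(s^2+k)]$ then depends only on $s$, and the azimuthal integration leaves
\begin{equation}
\chi=\int_0^\infty\!ds\left[\frac k{|s^2-k^2|}+\frac1{|s^2-1|}\right]\frac{(s-k)^2(1-s)^2}{(s^2+k)(s+k)(s+1)}
=\frac{4X+1}{4X-1}\ln4X-\ln4 .
\end{equation}
The regions $s<k$ and $s>1$ each contribute $1-\ln2$. At large $X$ one has $\chi-\ln X\to0$, which independently checks Eq.~(\ref{eq:main}) and the absence of a linear term in $F$.

For subjets of equal transverse momentum, $4X=1+p_T^2/m_H^2$. With $p_T=200$~GeV and $m_H=115$~GeV, as in Ref.~\cite{BDRS}, this gives $\chi=0.93$. For $T=\frac12$ the gain against this background is $G\simeq1+\chi T/2\simeq1.2$. That number is only a first-order estimate, since we have not evaluated the higher orders at $X\simeq1$.

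\section{OUTLOOK}

Within the single-logarithmic, large-$N_c$ approximation, the optimal use of soft radiation is now known at any boost, and its performance at high boost is fixed by Eqs.~(\ref{eq:main}) and (\ref{eq:err}). These limits apply equally to a neural network of any size. They could serve as benchmarks for networks trained on a dipole shower in the same limit. They also suggest two changes to an analysis: the tagger should see the radiation outside the fat jet, and any isolation region should be allowed to move from event to event.

Much remains to be done before this becomes an experimental sensitivity. We have omitted $1/N_c^2$ corrections, recoil and hard-collinear radiation, the $b$ mass, hadronisation and detector effects. Our order of limits also drops terms such as $\alpha_s\ln^2X$, and the corrections to the asymptotic exponents may be sizeable at LHC boosts. Top-quark and gluon-initiated backgrounds have other colour flows, while $VZ$ production has the same flow as the signal and is not reduced. A full simulation is needed to establish how much of the gain survives.

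\end{document}
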